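\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\dist}{\operatorname{dist}}

\title{Radial conformal restriction: a short proof and a third exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
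\maketitle

\begin{abstract}
We give a short proof of Wu's classification of radial conformal restriction measures. The characterization by two exponents needs reflection symmetry, a hypothesis missing from the original statement. We classify the measures without it: there is a third exponent, which vanishes exactly in the symmetric case, and we find the exact range of the three exponents.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the classification of radial restriction measures due to Wu \cite{Wu}, and to correct its statement on one point.

Let $\U$ be the unit disc. A \emph{hull} is a compact set $A=\overline{A\cap\U}$ such that $\U\setminus A$ is a simply connected domain. Let $\LA$ be the set of hulls containing neither $0$ nor $1$. For $A\in\LA$, let $\Phi_A:\U\setminus A\to\U$ be the conformal map fixing $0$ and $1$. A \emph{radial restriction measure} is the law of a random set $K$ with the following properties.
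\begin{itemize}
\item $K$ belongs to the space $\Omega$ of compact connected subsets of $\overline\U$ that contain $0$, meet $\partial\U$ exactly at $1$, and have connected complement in $\C$.
\item For every $A\in\LA$, the conditional law of $\Phi_A(K)$ given $K\cap A=\emptyset$ is the law of $K$.
\end{itemize}
The conditioning events are understood to have positive probability; Section \ref{sec:remarks} shows that this is no loss. We define the real number $\arg\Phi_A'(0)$ as the value at $0$ of the continuous branch of $\arg(\Phi_A(z)/z)$ on $\U\setminus A$ that tends to $0$ as $z\to1$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item (Characterization). For each radial restriction measure there is a unique triple $(\alpha,\beta,\gamma)\in\R^3$ such that
\begin{equation}\label{eq:formula}
\PP[K\cap A=\emptyset]=|\Phi_A'(0)|^{\alpha}\,\Phi_A'(1)^{\beta}\,e^{\gamma\arg\Phi_A'(0)}\qquad\text{for all }A\in\LA.
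\end{equation}
The triple determines the measure, which we call $\PP(\alpha,\beta,\gamma)$. The measure is invariant under $z\mapsto\bar z$ if and only if $\gamma=0$.
\item (Existence). The measure $\PP(\alpha,\beta,\gamma)$ exists if and only if
\[
\beta\ge\frac58\quad\text{and}\quad\alpha\le\xi(\beta)-\frac{12\gamma^2}{(\sqrt{24\beta+1}-1)^2},\qquad\text{where }\ \xi(\beta)=\frac{(\sqrt{24\beta+1}-1)^2-4}{48}.
\]
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{Wu} is the case $\gamma=0$. Its existence part is proved here exactly as stated. Its characterization part asserts \eqref{eq:formula} with $\gamma=0$ for \emph{every} radial restriction measure, and this is false: $\PP(-2,5/8,1)$ is a counterexample. The last lemma of \cite[Section 3]{Wu} uses the left--right symmetry of a boundary hitting density, which does not follow from the definition. Once reflection symmetry is assumed, the assertion is correct and is contained in Theorem \ref{thm:main}.

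The main simplification is in the characterization. The proof in \cite{Wu} constructs the hitting density, proves a series of estimates to make it differentiable and to exchange two limits, solves a third-order differential equation, and finally approximates general hulls by compositions of slits. We need none of these steps. We view $-\log\PP[K\cap A=\emptyset]$ as an additive function of conformal maps. Lebesgue's theorem on monotone functions makes it Lipschitz, and hence differentiable. Its derivative vanishes on commutators of vector fields, and every vector field with double zeros at the marked points is a commutator. This leaves three parameters.

For existence we keep Wu's plan: construct the measure with the largest $\alpha$ from a radial SLE$_{8/3}(\rho)$ and a one-sided restriction sample, and then add Brownian loops. Our only It\^o computation is for a function of the driving process and one boundary point. We do not need the continuity of SLE$_{8/3}(\rho)$ at the origin, or any bound on Wu's martingale.

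\medskip
Several ideas come from earlier work. The subject begins with the chordal theory of Lawler, Schramm and Werner \cite{LSW}. Commutation arguments appear in \cite{LSW,Dub,Wu}, and the action of vector fields on restriction measures in \cite{FW,KS}. Bauer \cite{Bau} gave an elementary proof of the analogous characterization for loop measures. The treatment of SLE$_{8/3}(\rho)$ as a weighted SLE$_{8/3}$ follows Werner \cite{WerG}. Lemma \ref{lem:loops} and the quantity $M$ below are Wu's when $\gamma=0$, and Section \ref{sec:beta} combines Wu's rescaling with the left--right argument of \cite{LSW}. Qian treated three boundary points in \cite{QiaT}, and constructed the symmetric radial measures from hypergeometric SLE in \cite{QiaG}. The papers \cite{CG,Xie} concern a different question, uniqueness for given exponents at nonzero central charge.

The curves behind $\gamma\ne0$ are also known. They are the spiraling SLEs of \cite{MS}; see \cite{DB} for winding exponents. Huang, Peltola and Wu \cite{HPW} prove a boundary perturbation property for spiraling SLE, with a spin at the origin, which is closely related to \eqref{eq:formula}. To our knowledge, neither the consequence for the classification nor the range in Theorem \ref{thm:main} has been stated before.

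\section{Preliminaries}

We fix notation and state the three results that we quote: \eqref{eq:sle}, \eqref{eq:onesided} and \eqref{eq:loops}. All three are also inputs of \cite{Wu}, and none is needed to derive \eqref{eq:formula}.

\subsection{Hulls}

For a hull $A\not\ni0$, let $h_A:\U\setminus A\to\U$ be the conformal map with $h_A(0)=0$ and $h_A'(0)>0$. For $e^{ix}\notin A$, put $\phi_A(x)=x+\arg(h_A(e^{ix})/e^{ix})$, using the branch of $\arg(h_A(z)/z)$ that vanishes at $z=0$. This is the boundary value of a lift of $h_A$ to the universal cover of the punctured disc. So $\phi_A$ is increasing, $h_A(e^{ix})=e^{i\phi_A(x)}$, and lifts respect composition. For $A\in\LA$,
\begin{equation}\label{eq:dictionary}
|\Phi_A'(0)|=h_A'(0),\qquad\Phi_A'(1)=\phi_A'(0),\qquad\arg\Phi_A'(0)=-\phi_A(0).
\end{equation}
By Carath\'eodory's kernel theorem and Schwarz reflection, $h_A'(0)$ is continuous under kernel convergence of $\U\setminus A$. So are $\phi_A$ and $\phi_A'$, locally uniformly on any arc from which the hulls stay away.

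\begin{lemma}\label{lem:small}
As $\eps\to0$, uniformly over $v\in\R$ and hulls $A\subset B(e^{iv},\eps)$,
\[
h_A'(0)\to1,\qquad\phi_A'(v\pm\pi)\to1,\qquad\sup_{x:\,e^{ix}\notin A}|\phi_A(x)-x|\to0.
\]
\end{lemma}
\begin{proof}
Rotate so that $v=0$. Continuity gives the first two limits, and the third one on $[\delta,2\pi-\delta]$ for each $\delta>0$. For $|x|<\delta$, use $\phi_A(-\delta)\le\phi_A(x)\le\phi_A(\delta)$.
\end{proof}

For a continuum (a compact connected set) $K\subset\overline\U$, let $\Fill(K)$ be the complement of the unbounded component of $\C\setminus K$. It avoids the same hulls as $K$, because every component of a hull meets $\partial\U$. For hulls $A,A'\not\ni1$, let $A\vee A'$ be the hull whose complement in $\U$ is the component of $\U\setminus(A\cup A')$ adjacent to $1$. A continuum in $\overline\U$ containing $1$ avoids both $A$ and $A'$ if and only if it avoids $A\vee A'$. We give $\Omega$ the Borel $\sigma$-field of the Hausdorff metric.

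\begin{lemma}\label{lem:unique}
A law on $\Omega$ is determined by the probabilities $\PP[K\cap A=\emptyset]$, $A\in\LA$. If they are given by \eqref{eq:formula}, it is a radial restriction measure.
\end{lemma}
\begin{proof}
The events $\{K\cap A=\emptyset\}$ and the empty event form a $\pi$-system. Each point of $\overline\U\setminus K$ lies in the relative interior of a hull that avoids $K$ and belongs to a fixed countable subfamily of $\LA$: thicken a polygonal path to $\partial\U$. By compactness, the $\pi$-system generates the events $\{K\cap F=\emptyset\}$ for all compact $F$, and hence the Borel $\sigma$-field.

The right side of \eqref{eq:formula} is multiplicative under composition of the maps $\Phi_A$. So, given $K\cap A=\emptyset$, the set $\Phi_A(K)$ has the same avoidance probabilities as $K$.
\end{proof}

\subsection{Radial Loewner chains and SLE$_{8/3}$}

Let $\eta$ be a simple curve from a point of $\partial\U$ into $\U\setminus\{0\}$. Write $g_t=h_{\eta[0,t]}$ and $G_t=\phi_{\eta[0,t]}$, and parametrize $\eta$ so that $g_t'(0)=e^t$. By Schwarz's lemma, $\dist(0,\eta[0,t])\le e^{-t}$. The driving function $W$ is continuous, $g_t(\eta(t))=e^{iW_t}$, and
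\begin{equation}\label{eq:loewner}
\partial_tG_t(x)=\cot\frac{G_t(x)-W_t}{2},\qquad\partial_t\log G_t'(x)=-\frac12\sin^{-2}\frac{G_t(x)-W_t}{2}.
\end{equation}
We extend $g_t^{-1}$ continuously to $\overline\U$.

Radial SLE$_{8/3}$ from $e^{iw}$ is driven by $W_t=w+\sqrt{8/3}\,B_t$, with $B$ a standard Brownian motion. We call its law $\sP_w$. It is a simple curve in $\U\cup\{e^{iw}\}$ ending at $0$. For each hull $A$ containing neither $0$ nor $e^{iw}$,
\begin{equation}\label{eq:sle}
\sP_w[\eta\cap A=\emptyset]=h_A'(0)^{5/48}\phi_A'(w)^{5/8},
\end{equation}
and given this event, $h_A(\eta)$ has law $\sP_{\phi_A(w)}$ after a time change. See \cite[Section 6.5]{Law}, and \cite{LawC} for the endpoint.

\subsection{One-sided chordal restriction samples}

For a hull $A$ with $\pm1\notin A$, let $R(A)=\Psi'(1)\Psi'(-1)$, where $\Psi:\U\setminus A\to\U$ is any conformal map fixing $\pm1$. This number is less than $1$ if $A\neq\emptyset$. It is invariant under complex conjugation and under automorphisms of $\U$ fixing $\pm1$. If $0\notin A$, then
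\begin{equation}\label{eq:R}
R(A)=\phi_A'(0)\,\phi_A'(\pi)\,\sin^{-2}\frac{\phi_A(\pi)-\phi_A(0)}{2}.
\end{equation}
Let $\Gamma$ be the closed upper half of $\partial\U$. By \cite[Section 8]{LSW}, for each $b\ge0$ there is a random continuum $C_b\subset\overline\U$, with $C_b\cap\partial\U=\Gamma$ and $\U\setminus C_b$ connected, such that
\begin{equation}\label{eq:onesided}
\PP[C_b\cap A=\emptyset]=R(A)^b\quad\text{for all hulls $A$ disjoint from $\Gamma$}.
\end{equation}
Here $C_0=\Gamma$, and $C_{5/8}$ is the region above a chordal SLE$_{8/3}$, which misses $0$ with probability $1/2$. For $b<5/8$ one has $\PP[0\notin C_b]>1/2$; see the proof of \cite[Corollary 8.6]{LSW}.

\subsection{Brownian loops}

By \cite[Proposition 3]{WerL}, a suitable multiple $\mu$ of the measure on outer boundaries $\omega$ of Brownian loops in $\U$ that surround $0$ satisfies
\begin{equation}\label{eq:loops}
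\mu(\omega\cap A\neq\emptyset)=\log h_A'(0)\quad\text{for all hulls }A\not\ni0.
\end{equation}
In particular, the loops not contained in $B(0,r)$ have mass $\log(1/r)$.

\section{Characterization}\label{sec:char}

\begin{proposition}\label{prop:char}
Every radial restriction measure satisfies \eqref{eq:formula} for some $\alpha,\beta,\gamma\in\R$.
\end{proposition}

We move to the upper half-plane $\HH$ by $z\mapsto i(1-z)/(1+z)$, so that the marked points become $0$ and $i$. Call a domain $U\subset\HH$ \emph{admissible} if it is simply connected and contains $i$ and a half-disc centered at $0$. These domains correspond to the sets $\U\setminus A$ with $A\in\LA$. Let $\Phi_U:U\to\HH$ be the conformal map fixing $0$ and $i$, and put
\[
L(U)=-\log\PP[K\subset U\cup\{0\}]\in[0,\infty).
\]
Then $L$ decreases as $U$ grows. For admissible $V\subset U$, the restriction property gives
\begin{equation}\label{eq:additive}
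L(V)=L(U)+L(\Phi_U(V)).
\end{equation}
If $f:U\to U'$ is a conformal map between admissible domains that fixes $0$ and $i$, then $\Phi_{U'}\circ f=\Phi_U$. Hence
\begin{equation}\label{eq:local}
L(f(V))-L(V)=L(U')-L(U)\quad\text{for all admissible }V\subset U.
\end{equation}

Let $I$ be the segment $[-i,i]$, let $I_r$ be its open $r$-neighborhood, and let $U_r=I_r\cap\HH$. Call a function $f$ \emph{real} if $f(\bar z)=\overline{f(z)}$. Let $\LG$ be the set of real maps that are holomorphic and injective on some $I_r$ and fix $0$ and $i$. For such a map, $f(U_r)=f(I_r)\cap\HH$ is admissible, and we set
\[
\Lambda(f)=L(f(U_r))-L(U_r).
\]
By \eqref{eq:local}, this does not depend on $r$. Also by \eqref{eq:local}, if $f,g\in\LG$ and $f$ is holomorphic and injective on some $I_r\supset g(I)$, then
\begin{equation}\label{eq:hom}
\Lambda(f\circ g)=\Lambda(f)+\Lambda(g).
\end{equation}
This applies in particular to maps that are close to the identity on a fixed neighborhood of $I$.

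\begin{lemma}\label{lem:lip}
For each $\rho>0$ there are $c,C>0$ such that, if $f\in\LG$ is holomorphic on $I_\rho$ and $\eps=\sup_{I_\rho}|f-\id|\le c$, then $|\Lambda(f)|\le C\eps$.
\end{lemma}
\begin{proof}
The function $r\mapsto L(U_r)$ is monotone, so it is differentiable at some $r\in(0,\rho)$. Fix this $r$. For small $\eps$, Cauchy's estimate gives $\operatorname{Re}f'>0$ on the convex set $I_r$, so $f$ is injective there. By Rouch\'e's theorem, $I_{r-\eps}\subset f(I_r)\subset I_{r+\eps}$. Therefore
\[
L(U_{r+\eps})-L(U_r)\le\Lambda(f)\le L(U_{r-\eps})-L(U_r),
\]
and both bounds are $O(\eps)$.
\end{proof}

Let $\LV$ be the real vector space of real holomorphic functions near $I$ that vanish at $0$ and $\pm i$.

\begin{lemma}\label{lem:derivative}
There are $\alpha,\beta,\gamma\in\R$ with the following property. If $X\in\LV$, $f_t\in\LG$, and $f_t=\id+tX+o(t)$ uniformly near $I$ as $t\to0$ from one side, then $\Lambda(f_t)=t\,\ell(X)+o(t)$, where
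\begin{equation}\label{eq:ell}
\ell(X)=\alpha\operatorname{Re}X'(i)+\beta X'(0)+\gamma\operatorname{Im}X'(i).
\end{equation}
\end{lemma}
\begin{proof}
Let $e^{tX}\in\LG$ be the flow of $\dot z=X(z)$, defined near $I$ for small $|t|$. The function $t\mapsto\Lambda(e^{tX})$ is additive by \eqref{eq:hom} and is $O(|t|)$ by Lemma \ref{lem:lip}. So it is linear, and we define $\ell(X)$ to be its slope. For $f_t$ as in the statement, $f_t\circ e^{-tX}=\id+o(t)$ near $I$. Hence
\begin{equation}\label{eq:diff}
\Lambda(f_t)-t\,\ell(X)=\Lambda(f_t\circ e^{-tX})=o(t).
\end{equation}
It remains to prove \eqref{eq:ell}. Applying \eqref{eq:diff} to $e^{c_1tX}\circ e^{c_2tY}$ shows that $\ell$ is linear. Applying it to
\[
e^{-\sqrt tY}\circ e^{-\sqrt tX}\circ e^{\sqrt tY}\circ e^{\sqrt tX}=\id+t(XY'-X'Y)+o(t),
\]
on which $\Lambda$ vanishes by \eqref{eq:hom}, shows that $\ell(XY'-X'Y)=0$ for all $X,Y\in\LV$.

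Now suppose that $Z\in\LV$ and $Z'(0)=Z'(i)=0$. Let $q(z)=z(1+z^2)$. Then $Z/q^2$ is holomorphic on some $I_r$, and has a real primitive $H$ there. Both $q$ and $qH$ lie in $\LV$, and
\[
q\,(qH)'-q'\,(qH)=q^2H'=Z.
\]
So $\ell(Z)=0$. Thus $\ell(X)$ is a real-linear function of $(X'(0),X'(i))\in\R\times\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Let $U$ correspond to $A\in\LA$, and let $f=\Phi_U^{-1}:\HH\to U$. By reflection $f\in\LG$, and $\Lambda(f)=L(U)$ by \eqref{eq:local}. We join $f$ to the identity. Put $F_t(z)=f(tz)/t$ for $0<t\le1$, and $F_0(z)=f'(0)z$. Let $m_t$ be the automorphism of $\HH$ that fixes $0$ and sends $F_t(i)$ to $i$, and let
\begin{equation}\label{eq:path}
f_t=m_t\circ F_t,\qquad0\le t\le1.
\end{equation}
Then $f_0=\id$ and $f_1=f$. The maps $f_t$ belong to $\LG$, are holomorphic and injective on $\HH\cup I_r$ for a common $r$, and depend smoothly on $t$.

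Let $X_t=\partial_tf_t/f_t'\in\LV$. Near $I$ we have $f_t^{-1}\circ f_{t+s}=\id+sX_t+o(s)$. By \eqref{eq:hom} and Lemma \ref{lem:derivative}, $\partial_t\Lambda(f_t)=\ell(X_t)$. At $z=0$ and $z=i$ we have $\partial_tf_t(z)=0$, so $X_t'(z)=\partial_t\log f_t'(z)$. Integration gives
\[
L(U)=\alpha\log|f'(i)|+\beta\log f'(0)+\gamma\arg f'(i),
\]
where the argument is followed continuously along $(f_t)$. Now $f'(i)=1/\Phi_A'(0)$ and $f'(0)=1/\Phi_A'(1)$. The branch of $\arg\Phi_A'(0)$ chosen in the introduction also varies continuously along the domains $f_t(\HH)$, and is zero at $t=0$. This proves \eqref{eq:formula}.
\end{proof}

For the slit grown for time $t$ with constant driving function $x\in(0,2\pi)$, equations \eqref{eq:dictionary} and \eqref{eq:loewner} give
\[
\bigl(\log|\Phi_A'(0)|,\ \log\Phi_A'(1),\ \arg\Phi_A'(0)\bigr)=t\,\bigl(1,\ -\tfrac12\sin^{-2}\tfrac x2,\ \cot\tfrac x2\bigr)+o(t).
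\]
These three functions of $x$ are linearly independent, so the exponents are unique. Complex conjugation changes the sign of $\arg\Phi_A'(0)$ and preserves the other two quantities, so it maps $\PP(\alpha,\beta,\gamma)$ to $\PP(\alpha,\beta,-\gamma)$. With Lemma \ref{lem:unique}, this proves the first part of Theorem \ref{thm:main}.

\section{Admissible range of $(\alpha,\beta,\gamma)$}

\subsection{The measures with $\beta\ge5/8$}

\begin{lemma}\label{lem:loops}
If $\PP(\alpha_0,\beta,\gamma)$ exists and $\alpha<\alpha_0$, then $\PP(\alpha,\beta,\gamma)$ exists, and under this law $0$ is almost surely an interior point of $K$.
\end{lemma}
\begin{proof}
Add to a sample of $\PP(\alpha_0,\beta,\gamma)$ an independent Poisson process of loops with intensity $(\alpha_0-\alpha)\mu$, and fill the union. Every loop meets the sample, and only finitely many leave any neighborhood of $0$, so the result lies in $\Omega$. By \eqref{eq:loops}, the probability of avoiding $A$ is multiplied by $|\Phi_A'(0)|^{\alpha-\alpha_0}$. Since $\mu$ is infinite, at least one loop is present.
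\end{proof}

Fix $\beta\ge5/8$ and $\gamma\in\R$, and let $\alpha_*$ be the upper bound for $\alpha$ in Theorem \ref{thm:main}. By Lemma \ref{lem:loops}, the next proposition shows that $\PP(\alpha,\beta,\gamma)$ exists for $\alpha\le\alpha_*$ and for no larger $\alpha$.

\begin{proposition}\label{prop:critical}
The measure $\PP(\alpha_*,\beta,\gamma)$ exists, and under this law $0\in\partial K$ almost surely.
\end{proposition}

Put $k=\sqrt{24\beta+1}-1\ge3$ and
\[
p=\frac{k-3}{4},\qquad a=\frac{\gamma}{k},\qquad b=\frac{p(2p+1)}{3},\qquad\lambda=\frac p2+\frac{p^2}{3}-12a^2.
\]
Then $p,b\ge0$, $\beta=5/8+b+p$ and $\alpha_*=5/48+\lambda$. For $w<v<w+2\pi$, let
\[
\psi(w,v)=\sin^p\Bigl(\frac{v-w}{2}\Bigr)\,e^{-a(3w+4pv)}.
\]
For a curve started from $e^{iw}$, with filtration $(\LF_t)$, define
\[
V_t=G_t(v),\qquad\theta_t=\frac{V_t-W_t}{2},\qquad N_t=e^{\lambda t}\,G_t'(v)^b\,\psi(W_t,V_t).
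\]

\begin{lemma}\label{lem:mart}
Under $\sP_w$, $N$ is a martingale. Under the law $\sQ_{w,v}$ with density $N_t/N_0$ on each $\LF_t$,
\begin{equation}\label{eq:sde}
dV_t=\cot\theta_t\,dt,\qquad d\theta_t=\sqrt{2/3}\,d\widehat B_t+\Bigl(\frac k6\cot\theta_t+4a\Bigr)dt,
\end{equation}
where $\widehat B$ is a standard Brownian motion.
\end{lemma}
\begin{proof}
Write $c=\cot\theta_t$. By \eqref{eq:loewner}, $dV_t=c\,dt$ and $d\theta_t=\frac12(c\,dt-dW_t)$. It\^o's formula gives
\[
\frac{dN_t}{N_t}=-\Bigl(3a+\frac{pc}{2}\Bigr)dW_t+\Bigl[\lambda-\frac b2(1+c^2)+p\Bigl(\frac{c^2}{6}-\frac13\Bigr)-4apc+\frac43\Bigl(3a+\frac{pc}{2}\Bigr)^2\Bigr]dt.
\]
The bracket vanishes by the choice of $b$ and $\lambda$. Since $G_t'(v)\le1$ and $|V_t-W_t|<2\pi$, we have $N_t\le Ce^{\lambda t+|\gamma W_t|}$, so $N$ is a true martingale. Girsanov's theorem gives \eqref{eq:sde}.
\end{proof}

Under $\sQ_{w,v}$ the curve is still simple and stays in $\U$ at positive times, by absolute continuity on each $\LF_t$. Near either end of $(0,\pi)$, the equation for $\theta$ is that of a multiple of a Bessel process of dimension $1+k/2>2$, with an additional bounded drift. So $\theta$ stays in $(0,\pi)$ and is recurrent there. In particular, for each real $n\ge0$, the stopping time
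\[
T=T_n=\inf\{t\ge n:\theta_t=\pi/2\}
\]
is $\sQ_{w,v}$-almost surely finite.

Call a hull $A$ \emph{compatible} with $(w,v)$ if it avoids $0$ and the arc $\{e^{ix}:w\le x\le v\}$. For such a hull, set
\[
M(A;w,v)=h_A'(0)^{\alpha_*}\,\phi_A'(w)^{5/8}\,\phi_A'(v)^b\,\frac{\psi(\phi_A(w),\phi_A(v))}{\psi(w,v)}.
\]
This is unchanged when $A$ and the arc are rotated together. Let $\tau$ be the first time that $\eta$ hits $A$. For $t<\tau$, the hull $A_t=g_t(A)$ is compatible with $(W_t,V_t)$, and we write $M_t=M(A_t;W_t,V_t)$.

\begin{lemma}\label{lem:shrink}
There is a deterministic function $\eps(t)\downarrow0$ such that $A_t\subset B(e^{iV_t},\eps(t))$ for all $t<\tau$.
\end{lemma}
\begin{proof}
The set $E=A\cup(\partial\U\setminus\{e^{iw}\})$ is connected and contains $e^{iv}$. Let $d=\dist(0,E)$. Every loop around $0$ in the annulus $\{e^{-t}<|z|<d\}$ meets $\eta[0,t]$. So the probability that a Brownian motion from $0$ hits $E$ before $\eta[0,t]$ tends to $0$, uniformly in $\eta$. By conformal invariance, so does the probability that Brownian motion in $\U$ hits $g_t(E)$. This set is connected and contains the boundary point $e^{iV_t}$, so its diameter tends to $0$ uniformly.
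\end{proof}

\begin{lemma}\label{lem:identity}
For every $n\ge0$ and every hull $A$ compatible with $(w,v)$,
\[
\E^{\sQ_{w,v}}\bigl[\one_{T<\tau}M_T\bigr]=M(A;w,v).
\]
\end{lemma}
\begin{proof}
Use tildes for the objects attached to the curve $\tilde\eta=h_A(\eta)$, with $\tilde w=\phi_A(w)$ and $\tilde v=\phi_A(v)$. Let $s=s(t)$ be its capacity time. For $t<\tau$ we have $\tilde g_s\circ h_A=h_{A_t}\circ g_t$, and so
\begin{gather*}
e^sh_A'(0)=e^th_{A_t}'(0),\qquad\tilde G_s'(\tilde v)\phi_A'(v)=G_t'(v)\phi_{A_t}'(V_t),\\
\tilde W_s=\phi_{A_t}(W_t),\qquad\tilde V_s=\phi_{A_t}(V_t).
\end{gather*}
Put $Y_t=h_{A_t}'(0)^{5/48}\phi_{A_t}'(W_t)^{5/8}$. These four identities give
\[
\frac{N_tM_t}{N_0M_0}=\frac{Y_t\,\tilde N_{s(t)}}{Y_0\,\tilde N_0}.
\]
By \eqref{eq:sle} and the strong Markov property, $Y_T=\sP_w[\tau=\infty\mid\LF_T]$ on $\{T<\tau\}$. Let $S=s(T)$. We may regard $S$ as a stopping time of $\tilde\eta$, by recovering $\eta$ as $h_A^{-1}(\tilde\eta)$. Given $\tau=\infty$, the curve $\tilde\eta$ has law $\sP_{\tilde w}$. Therefore
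\[
\frac{\E^{\sQ_{w,v}}[\one_{T<\tau}M_T]}{M_0}
=\E^{\sP_w}\Bigl[\one_{T<\tau}\frac{Y_T\tilde N_S}{Y_0\tilde N_0}\Bigr]
=\E^{\sP_{\tilde w}}\Bigl[\one_{S<\infty}\frac{\tilde N_S}{\tilde N_0}\Bigr]
=\sQ_{\tilde w,\tilde v}[S<\infty].
\]
Under $\sQ_{\tilde w,\tilde v}$, the curve $\eta=h_A^{-1}(\tilde\eta)$ avoids $A$ and comes arbitrarily close to $0$, so $s$ is a homeomorphism of $[0,\infty)$. Lemmas \ref{lem:small} and \ref{lem:shrink} give $\tilde\theta_{s(t)}-\theta_t\to0$. As $\tilde\theta$ is recurrent, $\theta$ crosses $\pi/2$ at arbitrarily large times. Hence $S<\infty$ almost surely.
\end{proof}

We first construct a set attached to the half-circle $\Gamma$.

\begin{lemma}\label{lem:J}
There is a random continuum $J\subset\overline\U$, with $0\in J$ and $J\cap\partial\U=\Gamma$, such that $\PP[J\cap A=\emptyset]=M(A;0,\pi)$ for every hull $A$ compatible with $(0,\pi)$.
\end{lemma}
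\begin{proof}
Sample $\eta$ from $\sQ_{0,\pi}$, take $C_b$ independent of it, and put
\[
J_n=\eta[0,T]\cup g_T^{-1}(e^{iW_T}C_b),\qquad T=T_n.
\]
Since $V_T=W_T+\pi$, this continuum contains $\Gamma$. It also comes within $e^{-n}$ of $0$. Given $\LF_T$, it avoids $A$ with probability $\one_{T<\tau}R(e^{-iW_T}A_T)^b$. By \eqref{eq:R} and Lemmas \ref{lem:small} and \ref{lem:shrink}, on $\{T<\tau\}$ both $R(e^{-iW_T}A_T)^b$ and $M_T$ equal
\[
(1+o(1))\,\phi_{A_T}'(V_T)^b,
\]
with errors bounded by a deterministic quantity that tends to $0$ as $n\to\infty$. Lemma \ref{lem:identity} now gives $\PP[J_n\cap A=\emptyset]\to M(A;0,\pi)$.

The continua in $\overline\U$ form a compact space for the Hausdorff metric. Let $J$ be a subsequential limit in law of $(J_n)$. It contains $\Gamma$ and $0$. Avoiding $A$ is an open condition, so $\PP[J\cap A=\emptyset]\le M(A;0,\pi)$.

For the reverse inequality, choose an open arc $\Gamma'\supset h_A(\Gamma)$ whose closure lies in $h_A(\partial\U\setminus A)$. Let $A^j$ be the hull whose complement in $\U$ is
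\[
D_j=h_A^{-1}\bigl(\{z\in\U:|z|<1-1/j\ \text{ or }\ z/|z|\in\Gamma'\}\bigr).
\]
The set $\overline{D_j}$ avoids $A$, and being contained in it is a closed condition. Thus
\[
\PP[J\cap A=\emptyset]\ge\PP[J\subset\overline{D_j}]\ge M(A^j;0,\pi)\longrightarrow M(A;0,\pi),
\]
because the domains $D_j$ increase to $\U\setminus A$ and share a neighborhood of $\Gamma$ in $\U$. Taking $A=\emptyset$ shows that $J\cap\partial\U\subset\overline{\Gamma'}$ almost surely for each arc $\Gamma'$. Hence $J\cap\partial\U=\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Solve \eqref{eq:sde} from $\theta_0=V_0=0$, and put $W=V-2\theta$. As for the Bessel process, there is a solution with $\theta_t\in(0,\pi)$ for all $t>0$ and with $\cot\theta_t$ integrable at $t=0$. After any time $\eps>0$, the Loewner chain driven by $W$ continues with law $\sQ_{W_\eps,V_\eps}$, and its hull at time $\eps$ shrinks to $\{1\}$ as $\eps\to0$. So the chain is generated by a simple curve $\eta$ from $1$ into $\U$. Since $V_t$ and $G_t(x)$ solve the same differential equation for $t>0$,
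\begin{equation}\label{eq:order}
V_t<G_t(x)<W_t+2\pi\qquad\text{for }0<x<2\pi.
\end{equation}
Take $J$ independent of $\eta$. For $n\ge1$ and $T=T_n$, put
\[
K_n=\Fill\bigl(\eta[0,T]\cup g_T^{-1}(e^{iW_T}J)\bigr).
\]
By \eqref{eq:order}, $g_T^{-1}$ maps the arc $e^{iW_T}\Gamma$ into $\eta[0,T]$. Hence $K_n\in\Omega$.

Let $A\in\LA$. By Lemma \ref{lem:J}, $\PP[K_n\cap A=\emptyset\mid\LF_T]=\one_{T<\tau}M_T$. Applying Lemma \ref{lem:identity} from time $\eps\in(0,1)$ gives
\[
\PP[K_n\cap A=\emptyset\mid\LF_\eps]=\one_{\eps<\tau}M_\eps.
\]
As $\eps\to0$, we have $W_\eps,V_\eps\to0$, and $\phi_{A_\eps}\to\phi_A$ in $C^1$ near $0$. So the right side converges almost surely to
\[
h_A'(0)^{\alpha_*}\,\phi_A'(0)^{5/8+b+p}\,e^{-a(3+4p)\phi_A(0)}=|\Phi_A'(0)|^{\alpha_*}\,\Phi_A'(1)^{\beta}\,e^{\gamma\arg\Phi_A'(0)}.
\]
By bounded convergence and Lemma \ref{lem:unique}, $K_n$ has law $\PP(\alpha_*,\beta,\gamma)$ for every $n$.

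Finally, the open arc $\{e^{ix}:V_T<x<W_T+2\pi\}$ is disjoint from $e^{iW_T}J$. By \eqref{eq:order}, its image under $g_T^{-1}$ includes $\partial\U\setminus\{1\}$ and one whole side of $\eta(0,T)$. Let $O$ be the component of $\U\setminus e^{iW_T}J$ adjacent to this arc. Then $g_T^{-1}(O)$ lies outside $K_n$, and its closure contains $\eta[0,T]$. Hence $\dist(0,\partial K_n)\le e^{-n}$. The law of $K_n$ does not depend on $n$, so $0\in\partial K_n$ almost surely.
\end{proof}

\subsection{Why must $\beta$ be at least $5/8$?}\label{sec:beta}

Let $K$ have law $\PP(\alpha,\beta,\gamma)$. For $0<r<1$, put $m_r(z)=(z+r)/(1+rz)$ and $K^r=m_r^{-1}(K)$. This continuum contains $1$ and $-r$. Let $A$ be a hull with $\pm1\notin A$. As $r\to1$, the hull $m_r(A)$ shrinks to the point $1$, while $R(m_r(A))=R(A)$. Lemma \ref{lem:small} and \eqref{eq:R} give $h_{m_r(A)}'(0)\to1$, $\phi_{m_r(A)}(0)\to0$ and $\phi_{m_r(A)}'(0)\to R(A)$. Therefore
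\begin{equation}\label{eq:zoom}
\PP[K^r\cap A=\emptyset]\longrightarrow R(A)^\beta.
\end{equation}
In particular, $\beta\ge0$.

Suppose that $\beta<5/8$, so that $\PP[0\notin C_\beta]>1/2$. If $0\notin C_\beta$, then $C_\beta$ avoids a simple polygonal slit from $0$ to the open lower half-circle, which can be taken from a fixed countable family. So there are finitely many such slits $A^1,\dots,A^m$ such that, with probability greater than $1/2$, the set $C_\beta$ avoids at least one of them.

By inclusion--exclusion, this probability is a signed sum of the probabilities of avoiding the hulls $A^{j_1}\vee\dots\vee A^{j_l}$. By \eqref{eq:onesided} and \eqref{eq:zoom}, the same sum for $K^r$ converges to it. Thus, for $r$ close to $1$, the set $K^r$ avoids one of the slits with probability greater than $1/2$. Since $R$ is invariant under conjugation, the same holds for the mirror images of the slits.

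With positive probability, $K^r$ therefore avoids both a slit from $0$ to the lower half-circle and a slit from $0$ to the upper half-circle. The union of two such slits separates $1$ from $-1$ in $\overline\U$. For $r$ close to $1$, the segment $[-1,-r]$ misses all our slits and their mirror images. This contradicts the connectedness of $K^r\cup[-1,-r]$. Hence $\beta\ge5/8$, and Theorem \ref{thm:main} is proved.

\subsection{Concluding remarks}\label{sec:remarks}

One could require the restriction property only for those hulls that $K$ avoids with positive probability. This gives the same class of measures. Indeed, \eqref{eq:additive} then holds with values in $[0,\infty]$. Take the path $(f_t)$ of \eqref{eq:path}, defined on $\HH\cup I_r$, and let
\[
D=\{z\in\HH:|z|<1/\eps\}\cap\{z:\operatorname{Im}z>\eps\ \text{ or }\ |\operatorname{Re}z|<r/2\}.
\]
For small $\eps$ we have $L(D)<\infty$, because $K$ is a compact subset of $\HH\cup\{0\}$. As $\overline D$ is a compact subset of $\HH\cup I_r$, we have $f_{t'}(D)\subset f_t(\HH)$ whenever $|t-t'|$ is small enough. Then $L(f_t(\HH))\le L(f_{t'}(\HH))+L(D)$. Finitely many such steps from $f_0=\id$ give $L(U)<\infty$.

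The exponent $\gamma$ has a simple meaning when $\beta=5/8$. In that case $p=b=0$ and $\alpha_*=5/48-4\gamma^2/3$, and the curve in our construction is driven by $\sqrt{8/3}\,B_t-8\gamma t/3$. It is the radial SLE$_{8/3}$ that spirals around the origin at a rate proportional to $\gamma$.

\end{document}
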